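\documentclass[10pt]{iopart}

\begin{document}

\title[Jet tomography of the density profile]{Jet tomography of the density profile to all orders in opacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jet tomography is normally used to fix the initial density of a plasma whose expansion law is assumed. I prove that the inclusive quenching factor for a given path determines the entire time profile of the density and, separately, the strong coupling. The result holds in the standard theory of medium-induced radiation at any opacity and for unknown screening, provided the medium has a sharp initial or final edge. The only ambiguities in the profile are a dilation and an inversion of time, both of which are exact symmetries of the gluon spectrum. The Coulomb logarithm is essential: without it, Bjorken and exponential dilution give identical spectra.
\end{abstract}

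{\bf Introduction.}
Tomography presupposes that different objects produce different attenuation patterns. In heavy ion reactions the probe is a hard parton and the attenuation is caused by the medium-induced gluon spectrum $dI/d\omega$ \cite{BDMPS,Zakharov,GLV}. For independent emissions and a parton cross section $\propto p_T^{-n}$, the quenching factor is \cite{BDMS}
\begin{equation}
Q(p_T)=\exp\Big[-\int_0^\infty d\omega\,\frac{dI}{d\omega}\big(1-e^{-n\omega/p_T}\big)\Big].
\label{Q}
\end{equation}
The analysis reviewed by Vitev \cite{Vitev,VG} assumes Bjorken expansion and local equilibrium, and takes $\alpha_s$ and the formation time $\tau_0$ as input. It then extracts one number, $dN^g/dy$, which translates into $\epsilon_0=12$--$20$~GeV/fm$^3$ at RHIC. The underlying formula for the mean energy loss measures a single moment, $\alpha_s\int dt\,t\,q(t)$, of the transport coefficient $q=\mu^2/\lambda_g$.

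The forward problem has since been solved in much greater generality. The harmonic oscillator spectrum is known for any profile \cite{Arnold}, and so is its first Coulomb correction \cite{MT}. The full opacity series can be summed numerically \cite{CHG,Andres}, most recently by averaging oscillator determinants over random scattering centers \cite{RC}. Work on the inverse problem has mostly pointed to a loss of information. Approximate scaling laws relate expanding media to static or power-law ones \cite{SW,Adhya,Andres}, inclusive suppression is only weakly sensitive to the profile \cite{Majumder}, and its numerical inversion is badly conditioned \cite{Renk}. Current Bayesian extractions take the evolution of the medium from a model \cite{JETSCAPE,Wang}. To my knowledge it has not been established whether $Q(p_T)$ determines the profile even in principle. I show that it does.

Let $t$ be the time since the hard vertex and $C(t,k)\,d^2k/(2\pi)^2$ the azimuthally symmetric collision rate of a gluon. I call a medium {\it admissible} if it has the following properties.
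\begin{enumerate}
\item $C$ vanishes outside $\tau_0\le t\le L$, where $0\le\tau_0<L<\infty$, and $\int d^2k\,|C|/(2\pi)^2\le\Gamma$ for some constant $\Gamma$.
\item $C$ has a Coulomb tail. At large $k$ it has an asymptotic expansion $4\pi q(t)/k^4+C_2(t)/k^6+\cdots$ to all orders, uniformly in $t$ and with bounded coefficients.
\item $q\ge0$ is continuous on $[\tau_0,L]$ and at least one edge is sharp. The final edge is sharp if $q(L)>0$. The initial edge is sharp if $\tau_0>0$ and $q(\tau_0)>0$.
\end{enumerate}
The Yukawa kernel $4\pi q/(k^2+\mu^2)^2$ satisfies (i) and (ii), with $q=\mu^2/\lambda_g=\frac{9\pi}{2}\alpha_s^2\rho$ for a gluon density $\rho$. So does the hard thermal loop kernel with a magnetic mass. The screening scale may be any bounded function of time that stays away from zero. Condition (iii) holds for a continuous evolution that is switched on at a formation time or cut off at hadronization.

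\medskip
\noindent{\bf Theorem.} {\it Let two admissible media, with couplings $\alpha_s,\tilde\alpha_s>0$, give the same $Q(p_T)$ on an open interval of $p_T$, for the same $n$ and parton Casimir $C_R$. Their kernels need not be related in any way. Then $\tilde\alpha_s=\alpha_s$, and
\begin{equation}
\tilde q(t)=\beta^2q(\beta t)\qquad\mbox{or}\qquad \tilde q(t)=(t_*/t)^4\,q(t_*^2/t)
\label{sym}
\end{equation}
for some $\beta>0$ or $t_*>0$. Conversely, both transformations (the second for $\tau_0>0$) extend to transformations of the kernel that leave $dI/d\omega$ unchanged at each order in opacity.}
\medskip

The idea of the proof is to regard $q(t)$ as the mass density of a vibrating string. By the theory of Borg and Krein \cite{Borg,DM}, a string is fixed by two of its spectra, but not by one. The leading Coulomb logarithms of $dI/d\omega$ give one spectrum. The next-to-leading logarithms turn out to contain a second one.

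\medskip
{\bf The radiative spectrum to all orders in opacity.}
Define the dipole potential $v(t,r)=\int d^2k\,C(t,k)(1-e^{i{\bf k}\cdot{\bf r}})/(2\pi)^2$. The soft gluon spectrum, integrated over all transverse momenta, is \cite{Zakharov,MT}
\begin{eqnarray}
\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_R}{\pi}\,{\rm Re}\,F\Big(\frac{i}{2\omega}\Big),\label{spec}\\
F(z)=4\pi z^2\int_0^\infty\! dt''\!\int_0^{t''}\!\! dt'\;\nabla_{\bf x}\!\cdot\!\nabla_{\bf y}\,[{\cal K}_0-{\cal K}](t'',{\bf x};t',{\bf y})\Big|_{{\bf x}={\bf y}=0}.\nonumber
\end{eqnarray}
Here ${\cal K}$ is the propagator of $\partial_t=z\nabla^2-v$ and ${\cal K}_0$ is the free one. Expand in $v$, so that $F=\sum_{m\ge1}(-1)^{m-1}F_m$, with scatterings at times $0<s_1<\cdots<s_m<L$. For $z>0$ the $t'$ and $t''$ integrals give ${\bf x}\,e^{-x^2/4zs_1}/(2\pi zx^2)$ and ${\bf x}/(2\pi zx^2)$. Hence
\begin{equation}
\fl F_m=\frac1\pi\int d^ms\int d^2x\;\frac{\bf x}{x^2}\cdot v(s_m)\,e^{z(s_m-s_{m-1})\nabla^2}v(s_{m-1})\cdots v(s_1)\,\frac{\bf x}{x^2}\,e^{-x^2/4zs_1}.
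\label{Fx}
\end{equation}
In momentum space this is the integrated opacity series of \cite{GLV},
\begin{equation}
\fl F_m=\frac1\pi\int d^ms\int d^2k\;\big(1-e^{-zk^2s_1}\big)\frac{\bf k}{k^2}\cdot V_1\,e^{-zk^2(s_2-s_1)}V_2\cdots e^{-zk^2(s_m-s_{m-1})}V_m\frac{\bf k}{k^2},
\label{Fk}
\end{equation}
where $V_i\phi({\bf k})=\int d^2p\,C(s_i,p)[\phi({\bf k})-\phi({\bf k}-{\bf p})]/(2\pi)^2$.

Averaging over the direction of ${\bf p}$ gives $V_m\,{\bf k}/k^2=({\bf k}/k^2)\int_{p>k}d^2p\,C/(2\pi)^2$. By (i) and (ii) this function has a bounded $L^1$ norm. Each remaining $V_i$ has norm at most $2\Gamma$ on $L^1$. For ${\rm Re}\,z\ge0$ the propagators have modulus at most one, and $|1-e^{-zk^2s_1}|/k\le\sqrt{2|z|L}$. Therefore
\begin{equation}
|F_m(z)|\le{\rm const}\,\sqrt{|z|}\;\frac{(2\Gamma L)^m}{m!}.
\label{bound}
\end{equation}
So $F$ is analytic for ${\rm Re}\,z>0$, continuous up to the imaginary axis, real for $z>0$ and $O(\sqrt{|z|})$.

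It follows that the data determine $\alpha_sF(z)$ for $z>0$. Indeed, $\ln Q$ is analytic in $\nu=n/p_T$ for ${\rm Re}\,\nu>0$, so it is fixed by its values on an interval. The derivative $-d\ln Q/d\nu$ is the Laplace transform of $\omega\,dI/d\omega$, which is thus fixed as well. This gives $\alpha_s{\rm Re}\,F$ on the imaginary axis. A harmonic function of sublinear growth in a half plane is determined by its boundary values.

For $z>0$ there is a more convenient form of (\ref{Fx}). One has $\nabla^2[{\bf x}\phi(x)]={\bf x}(\phi''+3\phi'/x)$, and the operator on the right is the radial Laplacian in four dimensions. Let $X(s)$ be Brownian motion in ${\bf R}^4$ started at the origin, with density $(4\pi s)^{-2}e^{-X^2/4s}$, and write $X_i=X(s_i)$. Set $x=\sqrt z\,|X|$ and use $\int d(X^2)=\int d^4X/(\pi^2X^2)$. Then
\begin{equation}
F_m(z)=\int d^ms\;\Big\langle\frac{16s_1^2}{X_1^2X_m^2}\prod_{i=1}^mv\big(s_i,\sqrt z\,|X_i|\big)\Big\rangle .
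\label{FB}
\end{equation}

\medskip
{\bf Two exact degeneracies.}
Consider the transformations
\begin{equation}
\fl \tilde v(t,r)=\beta\,v(\beta t,\sqrt\beta\,r)\qquad\mbox{and}\qquad \tilde v(t,r)=(t_*/t)^2\,v(t_*^2/t,\;t_*r/t).
\label{symv}
\end{equation}
They correspond to $\tilde C(t,k)=C(\beta t,k/\sqrt\beta)$ and $\tilde C(t,k)=C(t_*^2/t,\,kt/t_*)$. They preserve admissibility and act on $q$ as in (\ref{sym}).

The first is the familiar scaling of the spectrum, and it leaves (\ref{FB}) invariant by Brownian scaling. For the second it suffices to take $t_*=1$. Put $\sigma_i=1/s_i$ and $Y_i=X_i/s_i$. The $Y_i$ are the positions of a Brownian motion at the times $\sigma_i$, and
\[
\frac{16s_1^2}{X_1^2X_m^2}=\frac{16\sigma_m^2}{Y_1^2Y_m^2},\qquad
|ds_i|\,\tilde v(s_i,\sqrt z|X_i|)=|d\sigma_i|\,v(\sigma_i,\sqrt z|Y_i|).
\]
Since $\sigma_m$ is the earliest of the new times, $\tilde F_m=F_m$ for $z>0$, and hence for ${\rm Re}\,z\ge0$. This proves the converse part of the theorem. Both maps descend from the conformal symmetry of the free Schr\"odinger equation \cite{Niederer}.

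\medskip
{\bf Leading and next-to-leading Coulomb logarithms.}
For every $N$, conditions (i) and (ii) imply
\begin{equation}
v(t,r)=\sum_{j=1}^Nr^{2j}\Big[a_j(t)\ln\frac1{r^2}+b_j(t)\Big]+O(r^{2N+1}),\qquad a_1=\frac q4,
\label{smallr}
\end{equation}
for all $r>0$, uniformly in $t$ and with real bounded coefficients. To see this, subtract from $C$ a combination of the kernels $(k^2+1)^{-i}$, $2\le i\le N+1$, that matches its tail through order $k^{-2N-2}$. The remainder has a bounded moment of order $2N+1$, so it contributes an even polynomial plus $O(r^{2N+1})$. The subtracted kernels give Bessel functions $r^{i-1}K_{i-1}(r)$, whose series have the stated form. For $r\ge1$ the error bound follows from $|v|\le2\Gamma$. In particular $|v|\le{\rm const}\,r^{3/2}$.

One estimate justifies all the expansions that follow. If each factor $v$ in (\ref{FB}) is replaced by a function bounded by $\eta(|X|^{3/2}+X^2)$, the result is at most $({\rm const}\,\eta)^m$. This follows from H\"older's inequality and the moments $\langle X(s)^{2k}\rangle=(4s)^k(k+1)!$, whose factorial growth is compensated by the volume $L^m/m!$ of the time integration. The inverse powers of $|X|$ that remain are at most $5/2$. They are integrable in four dimensions, and $s_1^2$ controls them at small times. Higher powers of $|X|$ in a fixed number of factors change only the constants.

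The orders $m>M$ therefore sum to $O(z^{3(M+1)/4})$ as $z\to0^+$. In the orders $m\le M$ insert (\ref{smallr}). With $\ell=\ln(1/z)$ and $y=X^2$, its terms are $z^jy^j[a_j(\ell-\ln y)+b_j]$. Since $M$ and $N$ are arbitrary, $F$ has the asymptotic expansion
\begin{equation}
F(z)\sim\sum_{k\ge1}z^k\big(A_k\ell^k+B_k\ell^{k-1}+\mbox{lower powers of }\ell\big).
\label{asym}
\end{equation}
The coefficients of such an expansion are unique, so the data determine all $\alpha_sA_k$ and $\alpha_sB_k$.

Write $\lambda=z\ell$. The only term of the potential with as many powers of $\ell$ as of $z$ is the oscillator $U=\lambda qy/4$. The terms with one power of $\ell$ fewer add up to $zw$, where
\begin{equation}
w=y\Big(b_1-\frac q4\ln y\Big)+\lambda a_2y^2 .
\label{w}
\end{equation}
Hence $A(\lambda)=\sum_kA_k\lambda^k$ is the opacity series for the potential $U$, and $B(\lambda)=\sum_kB_k\lambda^{k-1}$ is its first variation in the direction $w$. By the estimate above, both series converge for small $|\lambda|$.

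They can be summed by the method of \cite{Arnold,MT}. Let $u$ and $c$ be the solutions of the string equation
\begin{equation}
\fl \phi''=\lambda q(t)\phi,\qquad u(0)=0,\quad u'(0)=1,\qquad c(L)=1,\quad c'(L)=0,
\label{string}
\end{equation}
and define
\begin{equation}
W(\lambda)=u'c-uc'=u'(L)=c(0),\qquad G(t,\lambda)=\frac{u(t)c(t)}{W}.
\end{equation}
Primes denote $\partial_t$, and dots will denote $\partial_\lambda$. The function $G$ is the diagonal of the Green function $G(t,s)$ of $-\partial_t^2+\lambda q$.

For $\lambda>0$, the four-dimensional oscillator propagator from the origin at $t'$ to $X$ at $t$ is $(4\pi S)^{-2}\exp(-y\,\partial_tS/4S)$. Here $S(t,t')$ solves the string equation with $S=0$ and $\partial_tS=1$ at $t=t'$. Because $\partial_{t'}(\partial_tS/S)=S^{-2}$, the integral of the propagator over $0<t'<t$ is $e^{-yu'/4u}/(4\pi^2y)$. In the same way, propagation back to the origin, integrated over all later times, gives $e^{yc'/4c}/(4\pi^2y)$. In vacuum these are the end factors of (\ref{FB}), up to the constants $4\pi^2$. As $u'/u-c'/c=1/G$, the first variation is
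\begin{equation}
\delta F=\int_0^Ldt\int_0^\infty\frac{dy}{y}\,w(t,y)\,e^{-y/4G(t,\lambda)},
\end{equation}
in agreement with equation (4.19) of \cite{MT}. Replacing $w$ by $qy/4$ gives $\dot A=\int dt\,qG$. This equals $\dot W/W$, because $(\dot u'c-\dot uc')'=quc$. Inserting (\ref{w}) gives $B$. The results are
\begin{eqnarray}
A(\lambda)=\ln W(\lambda),\label{A}\\
B(\lambda)=\int_0^Ldt\,\big[-qG\,(\ln4G-\gamma_E)+4b_1G+16\lambda a_2G^2\big].\label{B}
\end{eqnarray}
Equation (\ref{A}) is Arnold's formula \cite{Arnold}. Here (\ref{A}) and (\ref{B}) are not approximations to the spectrum. They are generating functions for coefficients of the exact spectrum, at any opacity.

\medskip
{\bf Reconstruction of the profile.}
At fixed $t$, the functions $u$, $c$ and $W$ are entire in $\lambda$, of order at most $1/2$. By Sturm--Liouville theory $W$ has infinitely many simple zeros $-\kappa_j$, with $0<\kappa_1<\kappa_2<\cdots$, and $W=\prod_j(1+\lambda/\kappa_j)$. The known function $\alpha_s\dot A$ thus continues to $\sum_j\alpha_s/(\lambda+\kappa_j)$. Its residues give $\alpha_s$ and its poles give $W$. This is the first spectrum, and $B$ is now known too.

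For ${\rm Im}\,\lambda>0$ and $t>0$, integration by parts gives
\[
{\rm Im}\,\frac1{G(t)}={\rm Im}\,\lambda\,\Big(\frac{\int_0^tq|u|^2}{|u(t)|^2}+\frac{\int_t^Lq|c|^2}{|c(t)|^2}\Big)>0 .
\]
So $G$ lies in the lower half plane, and (\ref{B}) continues analytically to ${\rm Im}\,\lambda>0$ with the principal logarithm. On the real axis, away from the points $-\kappa_j$, the terms containing the unknown screening functions $b_1$ and $a_2$ are real. The logarithm has imaginary part $-\pi$ where $G<0$. Thus ${\rm Im}\,B(\lambda+i0)=-\pi\int_{G<0}dt\,q|G|$. Together with $\int dt\,qG=\dot W/W$, this determines
\begin{equation}
H(\lambda)\equiv\int_{\tau_0}^Ldt\;q\,|uc|=|W|\Big[\frac{\dot W}{W}-\frac2\pi\,{\rm Im}\,B(\lambda+i0)\Big].
\label{H}
\end{equation}
All dependence on screening has dropped out.

The second spectrum is encoded in the singularities of $H$. Let $\lambda$ lie in one of the gaps $(-\kappa_{j+1},-\kappa_j)$ and put $p=uc$. Since $W\ne0$, the solutions $u$ and $c$ have no common node, and $|p'|=|W|$ at every node $t_i$ of $p$. When no moving node is at an end of the medium, two differentiations give
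\begin{equation}
\ddot H=\int_{\tau_0}^Ldt\;q\,\ddot p\;{\rm sgn}\,p+\frac2{|W|}\sum_{\tau_0<t_i<L}q(t_i)\,\dot p(t_i)^2 .
\label{H2}
\end{equation}
Because $q$ is continuous, this can jump only when a node crosses a sharp edge. Now $c(L)=1$ and $u(\tau_0)=\tau_0$, so only nodes of $u$ cross $L$ and only nodes of $c$ cross $\tau_0>0$. They move with velocities $\dot t_i=\int_0^{t_i}qu^2/u'(t_i)^2>0$ and $\dot t_i=-\int_{t_i}^Lqc^2/c'(t_i)^2<0$, respectively. Both kinds therefore enter the medium as $\lambda$ decreases. Define
\begin{equation}
f(\lambda)=\sqrt{q(\tau_0)}\;p(\tau_0,\lambda),\qquad g(\lambda)=\sqrt{q(L)}\;p(L,\lambda).
\end{equation}
Each vanishes identically exactly when its edge is not sharp. As $\lambda$ decreases, $\ddot H$ jumps by $2\Delta/|W|$, where
\begin{equation}
\Delta(\lambda)=\dot f(\lambda)^2\,{\bf 1}_{f(\lambda)=0}+\dot g(\lambda)^2\,{\bf 1}_{g(\lambda)=0}.
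\label{jump}
\end{equation}
So the data determine $\Delta$. They do not say which edge causes which jump, and this remains to be settled.

Let $h$ denote $f$ or $g$ for a sharp edge at $t_e$, so that $h=\sqrt{q(t_e)}\,W\,G(t_e)$. It has two properties.

(a) {\it The function $h$ has exactly one zero in each gap, this zero is simple, and there are no others.} We have seen that $G(t_e)\neq0$ for nonreal $\lambda$, and it is positive for $\lambda\ge0$. On the real axis $\dot G(t_e)=-\int ds\,q(s)G(t_e,s)^2<0$. At $\lambda=-\kappa_j$ one has $c=u/u(L)$, so $p(t_e)=u(t_e)^2/u(L)\ne0$ and $G(t_e)$ has a pole. Monotonicity between the poles proves the claim.

(b) {\it As $\lambda\to+\infty$, $\sqrt\lambda\,h/W\to1$.} At the final edge $1/G=u'/u$. The ratio $\chi=u'/u$ is positive and obeys $\chi'=\lambda q-\chi^2$. On a short interval ending at $L$, compare it with the $\tanh$ and $\coth$ solutions for the smallest and largest values of $q$ there. This gives $\chi(L)/\sqrt\lambda\to\sqrt{q(L)}$. At the initial edge $1/G=1/\tau_0-c'/c$, and the same argument applies to $-c'/c$ with time reversed.

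By Hadamard's theorem, the zeros and the normalization (b) fix $h$. Now take two media with the same $W$ and $\Delta$. If each has one sharp edge, their functions $h$ have the same zeros and hence coincide. Suppose that the first has one sharp edge and the second has two. Each gap then contains a single jump, so $\tilde f=\tilde g=h$. Equation (\ref{jump}) would give $\dot h^2=2\dot h^2$ at a simple zero of $h$, which is impossible.

Suppose finally that both media have two sharp edges. Put $\Pi=fg$ and $Z=f^2+g^2$. A gap contains either two jumps, which are simple zeros of $\Pi$, or one jump, which is a double zero. With (b) this gives $\tilde\Pi=\Pi$. At a simple zero of $\Pi$, equation (\ref{jump}) gives $Z=\dot\Pi^2/\Delta=\tilde Z$. At a double zero, $Z$ and $\tilde Z$ both vanish to second order. Hence
\begin{equation}
D=\frac{Z-\tilde Z}{\Pi}=\frac fg+\frac gf-\frac{\tilde f}{\tilde g}-\frac{\tilde g}{\tilde f}
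\end{equation}
is entire, of order at most $1/2$. For ${\rm Re}\,\lambda\ge0$, the modulus $|1+\lambda/\kappa|$ decreases with $\kappa>0$. Property (a) and the product formulas then give
\[
\Big|\frac fg\Big|^{\pm1}\le{\rm const}\prod_j\frac{|1+\lambda/\kappa_j|}{|1+\lambda/\kappa_{j+1}|}={\rm const}\,|1+\lambda/\kappa_1| .
\]
So $D$ grows at most linearly on the imaginary axis. By the Phragm\'en--Lindel\"of theorem in the two half planes, it is a polynomial of degree at most one. By (b) it tends to zero as $\lambda\to+\infty$, so $D=0$. Thus $(f\pm g)^2=(\tilde f\pm\tilde g)^2$. All four functions are positive at $\lambda=0$, and therefore $(\tilde f,\tilde g)$ equals $(f,g)$ or $(g,f)$.

The symmetries remove the remaining freedom. A dilation sends $(u,c)$ to $(u(\beta t)/\beta,\,c(\beta t))$ and leaves $W$, $f$ and $g$ unchanged. An inversion sends $(u,c)$ to $(t\,c(t_*^2/t),\,t\,u(t_*^2/t)/t_*^2)$, with the solutions continued linearly outside the medium. It leaves $W$ unchanged and exchanges $f$ and $g$. It is available whenever the initial edge is sharp. Applying these maps where needed, we may assume $\tilde g=g\not\equiv0$ and $\tilde L=L$. The two media then share the function
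\begin{equation}
\frac{u(L)}{u'(L)}=\frac{L\,g(\lambda)}{g(0)\,W(\lambda)}.
\label{weyl}
\end{equation}

I now use the uniqueness theorem for Krein strings (\cite{DM}, chapter 6; see also \cite{Tourigny}, section 1.1). Let $\varrho\ge0$ be integrable on $[0,L]$. Let $\phi$ and $\psi$ solve $\phi''=\lambda\varrho\phi$ with $\phi(0)=\psi'(0)=1$ and $\phi'(0)=\psi(0)=0$. The theorem states that $\psi(L)/\phi(L)$, as a function of $\lambda>0$, determines $\varrho$ almost everywhere.

For $\varrho(x)=q(L-x)$ one has $u(L-x)=u(L)\phi(x)-u'(L)\psi(x)$. This vanishes at $x=L$, so $\psi(L)/\phi(L)$ is the function (\ref{weyl}). Hence $\tilde q=q$. Any composition of dilations and inversions has one of the two forms in (\ref{sym}), and the proof is complete.

\medskip
{\bf Applications to expanding plasmas.}
Let $\tau_0$ and $L$ now be the endpoints of the support of $q$. If $L$ is known from the geometry, no dilation is left, and an inversion must have $t_*^2=\tau_0L$. The profile is then unique for $\tau_0=0$. For $\tau_0>0$ there are at most two candidates, which exchange the values of $t^2q(t)$ at the two ends. The condition $L^2q(L)>\tau_0^2q(\tau_0)$, which Bjorken flow satisfies, selects one of them. Since $\alpha_s$ is determined separately, so is $\rho(t)=2q(t)/(9\pi\alpha_s^2)$. The degeneracy between coupling and density in the combination $\alpha_s^3\,dN^g/dy$ of \cite{Vitev} is removed, and the expansion law becomes an output.

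With two sharp edges the formation time has a closed form. At $\lambda=0$ one has $p=t$, and at $\lambda=-\kappa_1$ one has $p=u^2/u(L)$. Evaluating $\Pi$ at these two points gives
\begin{equation}
\frac{\tau_0}{L}=\frac{\Pi(-\kappa_1)}{\Pi(0)}=\prod_\sigma\Big(1-\frac{\kappa_1}{\sigma}\Big).
\end{equation}
The product runs over the positions $-\sigma$ of the jumps of $\ddot H$, and a jump that is alone in its gap counts twice.

Local equilibrium can replace knowledge of $L$. For the Yukawa kernel $4b_1=q[\ln(4/\mu^2)+1-2\gamma_E]$, so that
\[
A_1=\int dt\,t\,q,\qquad B_1=\int dt\,t\,q\,\big[1-\gamma_E-\ln(\mu^2t)\big].
\]
The coefficient $A_1$ is the moment that enters the mean energy loss. If $\mu^2\propto q^{2/3}$ with a known constant, a dilation of $q$ shifts $B_1$ by $-\frac13A_1\ln\beta$. Each of the two families in (\ref{sym}) then has at most one member compatible with the data.

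Without information on screening, the twofold ambiguity is real. The inversion with $t_*^2=\tau_0L$ maps Bjorken dilution, $q=q_0\tau_0/t$, to three-dimensional dilution, $\tilde q=q_0\tau_0^2L/t^3$, on the same interval. With $\tilde\mu(t)=(t_*/t)\,\mu(t_*^2/t)$, these two plasmas radiate identical spectra at every order in opacity.

The theorem fails in the harmonic oscillator approximation, where the spectrum depends on $W$ alone. An example follows from the classical notion of a dual string \cite{DM}. For $q>0$ on $[0,L]$, set $\hat t=\int_t^Lq$ and $\hat q(\hat t)=1/q(t)$. As a function of $\hat t$, the derivative $u'$ solves the string equation with density $\hat q$ and obeys the boundary conditions of $\hat c$. Hence $\hat W=\hat c(0)=u'(L)=W$. Apply this to a shifted Bjorken profile and dilate the result back to length $L$. One finds that
\begin{equation}
\fl q=\frac{q_0\tau}{\tau+t}\qquad\mbox{and}\qquad \tilde q=\frac{q_0\tau(\tau+L)\Lambda^2}{L^2}\,e^{-\Lambda t/L},\qquad \Lambda=\ln\Big(1+\frac L\tau\Big),
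\label{pair}
\end{equation}
both on $[0,L]$, have the same oscillator spectrum at all $\omega$. They are not related by (\ref{sym}). By the theorem, their full quenching factors differ for every admissible choice of screening and couplings.

The soft gluon limit is not essential. At a fixed energy fraction $x$, the spectrum $dI/dx$ of a massless parton of energy $E$ is a known multiple of $\alpha_s{\rm Re}\,F$, evaluated at $z=i/[2x(1-x)E]$. The potential is replaced by $\frac12v(r)+\frac12v((1-x)r)+(C_R/C_A-\frac12)v(xr)$ \cite{Zakharov,CHG}. This preserves (i)--(iii), which do not require $C\ge0$, and multiplies $q$ by $1-x+x^2C_R/C_A$. The $E$ dependence of $dI/dx$ at any one $x$ therefore determines $\alpha_s$ and $q$ in the same sense.

\medskip
{\bf Future directions.}
The theorem concerns exact data. The reconstruction uses analytic continuation and infinitely many coefficients of (\ref{asym}). It provides no stability estimate and does not conflict with the poor conditioning found in \cite{Renk}. I therefore quote no new numerical value for $\epsilon_0$. How many features of $q(t)$ survive at finite precision is the natural next question.

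The result applies to a single path, whereas the measured $R_{AA}$ also averages over production points and fragmentation. It uses a fixed coupling and massless partons, and it puts no kinematic cut on the gluon transverse momentum. I have not treated profiles with no sharp edge or with interior jumps. Whether the lower logarithms in (\ref{asym}) also determine an arbitrary $\mu(t)$ remains open.

\medskip
{\bf Summary and conclusions.}
Table~\ref{tab} compares the information available at three levels of the theory. The mean energy loss gives one moment of the density, and the oscillator approximation gives one spectrum of the associated string. The Coulomb tail of the scattering cross section supplies a second spectrum that is independent of screening. Inclusive jet tomography along a path is consequently unique at any opacity, apart from two exact symmetries. The coupling, the formation time and the expansion law, which are usually assumed, are all encoded in the quenching factor.

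\begin{table}[h]
\caption{\label{tab}Information on the medium contained in inclusive radiative quenching along one path.}
\begin{indented}
\item[]\begin{tabular}{@{}lll}
\br
Input & Determined & Not determined\\
\mr
Leading-log mean loss \cite{Vitev} & $\alpha_s\int dt\,t\,q$ & $\alpha_s$, shape of $q$\\
Oscillator spectrum \cite{Arnold} & $\alpha_s$, $\{\kappa_j\}$ & shape of $q$, see (\ref{pair})\\
Full spectrum (this work) & $\alpha_s$, $q(t)$ & dilation, inversion\\
\br
\end{tabular}
\end{indented}
\end{table}

\end{document}
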